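# Testing Mixtures of Many Discrete Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given samples from distributions $p,q_1,\dots,q_k$ over a domain of size $n$, can we tell whether $p$ is a mixture of the $q_j$'s? The optimal sample complexity was known for two components. With many components, even one test per component costs more than $n$ samples once $k$ exceeds $\sqrt n$.

We determine the sample complexity for every $k$, up to a constant factor. For $\ell_1$-distance $\epsilon$ and error probability $\delta$, the total number of samples is
$$\Theta\left(\frac{n^{2/3}K^{1/3}}{\epsilon^{4/3}}+\frac{\sqrt{nK}}{\epsilon^2}+\frac{K}{\epsilon^2}\right),\qquad K=k\ln(1/\delta).$$
For constant $\epsilon$ and $\delta$, this is sublinear in $n$ whenever $k=o(n)$. The same number of samples is necessary and sufficient to find mixture weights that fit $p$.

The tester chooses which component to sample by playing a bandit algorithm against an online discriminator. Adaptivity is essential: a tester that allocates its samples in advance can need almost quadratically more.

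## 1 Introduction

Distribution testing asks which properties of a distribution on $[n]=\{1,\dots,n\}$ can be decided from far fewer than $n$ samples. A central example is closeness testing. Deciding whether two unknown distributions are equal or $\epsilon$-far takes $\Theta(n^{2/3}/\epsilon^{4/3}+\sqrt n/\epsilon^2)$ samples [BFRSW13, CDVV14], and the optimal dependence on the error probability is also known [DGKPP21]. These savings largely disappear if the tester must tolerate arbitrary noise [CJKL22].

Aliakbarpour, Kumar, and Rubinfeld [AKR19] showed that the savings survive when the noise has a source that the tester can sample. They proved that testing whether $p$ is a mixture of two unknown distributions, with unknown weights, costs the same as closeness testing.

Data often has many possible sources. One may want to know whether a change in query traffic is explained by new proportions of $k$ user populations, or whether some blend of $k$ corpora reproduces a target corpus. In classification, the label shift assumption [LWS18] implies that the test inputs are a mixture of the $k$ class distributions. In each case the question is whether $p$ lies in the convex hull of $k$ unknown distributions.

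The method of [AKR19] samples every distribution equally and then fits the weights. For large $k$ this is expensive. A component may be the only one that matters, and comparing it with $p$ takes $\Omega(\sqrt n)$ samples from it. This suggests that $k\sqrt n$ samples are unavoidable.

**Main contributions.** We show that far fewer samples suffice. For constant $\epsilon$ and $\delta$, the sample complexity is $\Theta(n^{2/3}k^{1/3}+k)$. For $k\le n$, the average component is therefore sampled only $O((n/k)^{2/3})$ times. Once $k\gg n^{1/4}$, this is too few even to test that component for uniformity.

Our bounds match in all four parameters $n,k,\epsilon,\delta$. They recover the closeness bound of [DGKPP21] at $k=1$ and that of [AKR19] at $k=2$. The algorithm also returns mixture weights and tolerates some unstructured noise. Finally, we show that $k\sqrt n$ is a barrier for non-adaptive testers. When $k=n$, they can need $n^{2-o(1)}$ samples, where the $o(1)$ tends to zero with $\epsilon$, while $O(n/\epsilon^2)$ adaptive samples suffice.

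The closest earlier algorithms come from online learning. Haghtalab, Jordan, and Zhao [HJZ22] play a bandit algorithm against an online learner to learn from several distributions. Applied to our problem, their approach gives $\tilde O((n+k)/\epsilon^2)$ samples, which is the cost of learning a discriminating set. We use the same kind of game, but stop it long before such a set can be learned. Rezaei, Farnia, and Li [RFL25] use bandits to select mixtures under a bounded kernel distance; their guarantee gives no sublinear bound in $\ell_1$-distance. Convex hull membership for bandit means is studied in [NST22, QT23], also without sublinear bounds in the dimension. For the different problem of clustering distributions, Kumar, Pote, and Scarlett [KPS25, KPS26] prove an adaptivity gap of $\tilde\Theta(k^{1/4})$.

## 2 Preliminaries

Throughout, $n\ge2$, $k\ge1$, $0<\epsilon\le 1/10$, and $0<\delta\le1/3$. We write $\Lambda=\ln(1/\delta)$, $K=k\Lambda$, and
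$$B=\frac{n^{2/3}K^{1/3}}{\epsilon^{4/3}}+\frac{\sqrt{nK}}{\epsilon^2}+\frac{K}{\epsilon^2}.$$
The letters $c,C$ denote positive absolute constants that may change from line to line. For a probability vector $\alpha$ on $[k]$, let $q_\alpha=\sum_j\alpha_jq_j$. Let $\mathrm{opt}=\min_\alpha\|p-q_\alpha\|_1$.

**Background.** We use Chernoff's and McDiarmid's inequalities and three other standard facts.

* **(F1)** Let a clock ring at the times of a rate-2 Poisson process on $[0,T]$, where $T\ge\Lambda$. Suppose an adapted process starts at zero, changes only at rings, and changes by at most 2 each time. With probability $1-\delta$, its final value is within $C\sqrt{T\Lambda}$ of its compensator, the time integral of its expected rate of change. This is Freedman's inequality.
* **(F2)** Let $D$ be a function of a Poisson point process of total intensity at most $M$, and suppose that adding a point changes $D$ by at most 2. Then $\Pr[D>\mathbf E D+C(\sqrt{My}+y)]\le e^{-y}$ for all $y>0$ [Wu00].
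* **(F3)** Let $\mathcal A$ be a family of subsets of a finite set, of VC dimension at most $d\ge1$. For independent uniform signs $\varepsilon_i$ and reals $c_i$, we have $\mathbf E\sup_{A\in\mathcal A}|\sum_{i\in A}\varepsilon_ic_i|\le C\sqrt{d\sum_ic_i^2}$ [VW96, Sections 2.2 and 2.6].

**Mixture testing problems.** An algorithm may draw a sample from any of $p,q_1,\dots,q_k$ at unit cost. Its sample complexity is the worst-case total number of samples. It is *non-adaptive* if it decides how many samples to draw from each distribution, possibly at random, before seeing any.

A *mixture tester* accepts if $\mathrm{opt}=0$ and rejects if $\mathrm{opt}\ge\epsilon$. A *mixture learner* is promised that $\mathrm{opt}=0$ and outputs $\hat\alpha$ with $\|p-q_{\hat\alpha}\|_1\le\epsilon$. Both must succeed with probability at least $1-\delta$. The learner outputs only the weights, and need not learn any of the distributions.

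## 3 An overview of our results and techniques

### 3.1 Testing and learning mixtures of $k$ components

**Theorem 3.1.** *The sample complexity of mixture testing is $\Theta(B)$. For $k\ge2$, the sample complexity of mixture learning is also $\Theta(B)$.*

The upper bounds are proved in Theorem 4.6, which includes a tolerant version. The lower bounds are proved in Section 5.1.

**The game.** Two players interact for $O(T)$ steps. The *sampler* picks components and tries to make their samples look like samples from $p$. The *discriminator* sees each sample and bets on whether it came from $p$ or from a component. Its bet on an element $x$ is a bounded odd function of the difference between the two counts of $x$ so far. Our test statistic $G$ is the discriminator's total gain.

Testing through prediction is a known idea [SR21, GHP23]. We set the scale of each bet from a preliminary sample, in the spirit of the flattening technique of [DK16].

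**When $p$ is a mixture.** The true mixture weights give the discriminator zero expected gain, whatever it bets. The sampler runs an adversarial bandit algorithm, so it does almost as well as these weights, and $G=O(\sqrt{KT})$. It never has to certify that any particular component is good or bad.

**When $p$ is far from every mixture.** The main work is to show that the discriminator gains even when $T\ll n$ and most of its bets are zero. The usual regret bound for the discriminator has an error of order $\sqrt{nT}$, which is too large. Moreover, the sampler is actively trying to cancel the random fluctuations that the discriminator bets on.

We proceed in two steps. First, we fix the sampler's schedule in advance and compute the expected gain by Fourier analysis, as Canonne and Sun [CS22] do for a closeness statistic. For every schedule it is at least of order
$$\min\{\epsilon^2T^2/n,\ \epsilon^2T^{3/2}/\sqrt n,\ \epsilon T\}.$$
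Second, we show that adapting the schedule to the samples saves the sampler only $O(\sqrt{KT})$. The reason is that, after a change of time, the counts depend on the schedule only through a vector in the $k$-dimensional span of the components. Comparing the three terms above with $\sqrt{KT}$ gives the three terms of $B$.

### 3.2 Lower bounds

For the lower bound in Theorem 3.1, we hide one component equal to $p$ among $k-1$ identical components. A tester then has to solve a likelihood-free hypothesis testing problem [GP24, GHP23] with few samples from the hidden component.

A non-adaptive tester cannot return to a component that turns out to be important. This makes it much weaker.

**Theorem 3.2.** *Let $n\ge3$ and $\delta=1/3$.*

1. *Every non-adaptive mixture tester uses $\Omega\big((nk)^{2/3}/\epsilon^{4/3}+k\sqrt n/\epsilon^2\big)$ samples.*
2. *For every integer $d\ge2$ and $\epsilon\le2^{-d-2}/d$, every non-adaptive mixture tester uses $\Omega_d\big(k\cdot\min(k,n)^{1-1/d}\big)$ samples.*

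At $k=n$ and constant $\epsilon$, this separates $O(n)$ adaptive samples from $\Omega(n^{2-1/d})$ non-adaptive ones. The gap cannot exceed a quadratic: an adaptive tester with $T=\Omega(k)$ samples can be simulated by drawing $T$ samples from every distribution. We do not determine the exact non-adaptive complexity.

## 4 Testing mixtures of components that are accessible via samples

### 4.1 The game

The sampler uses the bandit algorithm of Audibert and Bubeck [AB09], with the implicit-exploration loss estimates analyzed by Neu [Neu15]. The algorithm simulates the clock below with its own random bits.

> **Algorithm 1: Mixture-Game** (parameter $T\ge K$)
>
> 1. Draw $\mathrm{Poi}(T)$ samples from $p$, and let $Z_x$ count the occurrences of $x$. Set $\sigma_x=\sqrt{1+Z_x}$ and
> $$f_x(s)=\mathrm{sgn}(s)\big(1-e^{-|s|/\sigma_x}\big).$$
> 2. Set $G=0$, $S_x=0$ for all $x$, $w=(1/k,\dots,1/k)$, $\eta=1/\sqrt T$, and $\gamma=\sqrt{\Lambda/(kT)}$.
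> 3. At each ring of a rate-2 Poisson clock on $[0,T]$, flip a fair coin to choose one of the following steps.
>    * *Target step.* Draw $x\sim p$. Subtract $f_x(S_x)$ from $G$, and then decrease $S_x$ by one.
>    * *Component step.* Draw $J\sim w$ and $x\sim q_J$. Let $\ell=(1+f_x(S_x))/2$. Add $f_x(S_x)$ to $G$, and then increase $S_x$ by one. For all $j$, set
>    $$\hat\ell_j=\frac{\ell\,\mathbf 1[j=J]}{w_j+\gamma},\qquad w_j\leftarrow\big(w_j^{-1/2}+\eta\hat\ell_j-\nu\big)^{-2}.$$
>    Here $\nu$ is the unique number that keeps every base positive and makes the new weights sum to one.
> 4. Return $G$ and $\hat\alpha=\frac1T\int_0^Tw(t)\,dt$.

The algorithm draws $\mathrm{Poi}(3T)$ samples. Apart from updating counters, each step solves at most one monotone equation in one variable.

### 4.2 Bounding the gain from above

**Lemma 4.1.** *With probability $1-3\delta$, we have $G\le T\cdot\mathrm{opt}+C\sqrt{KT}$.*

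*Proof.* Let $u$ be weights that attain $\mathrm{opt}$. Define
$$D(u,w)=\sum_j\frac{(\sqrt{u_j}-\sqrt{w_j})^2}{\sqrt{w_j}},$$
the Bregman divergence of $-2\sum_j\sqrt{w_j}$. If a component step changes $w$ to $w'$, the update rule gives
$$\eta\langle\hat\ell,w'-u\rangle=D(u,w)-D(u,w')-D(w',w).$$
Put $d_j=\sqrt{w_j}-\sqrt{w_j'}$. Since $w_j-w_j'\le2\sqrt{w_j}\,d_j$ and $\hat\ell_j\ge0$,
$$\eta\langle\hat\ell,w-w'\rangle-D(w',w)\le\sum_j\Big(2\eta\hat\ell_j\sqrt{w_j}\,d_j-\frac{d_j^2}{\sqrt{w_j}}\Big)\le\eta^2\sum_jw_j^{3/2}\hat\ell_j^2.$$
Initially $D(u,w)\le2\sqrt k$. Also, $\ell=\langle w,\hat\ell\rangle+\gamma\|\hat\ell\|_1$. Summing over the component steps gives
$$\sum\ell\le2\sqrt{kT}+\sum\xi+\sum\langle u,\hat\ell\rangle,\qquad\text{where }\ \xi=\gamma\|\hat\ell\|_1+\eta\sum_jw_j^{3/2}\hat\ell_j^2.\tag{1}$$

Since $\gamma\ge1/T$, we have $0\le\xi\le1+\eta/\sqrt\gamma\le2$. The conditional mean of $\xi$ is at most $\gamma k+\eta\sqrt k\le2\sqrt{K/T}$. By (F1), $\sum\xi\le C\sqrt{KT}$ with probability $1-\delta$.

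Let $F(x)=f_x(S_x)$ be the current vector of bets, and let $\bar\ell_j=(1+\langle q_j,F\rangle)/2$. For $y=\gamma\ell/w_J$ we have $\gamma\hat\ell_J\le y/(1+y)\le\ln(1+y)$. Hence the conditional mean of $e^{\gamma\hat\ell_j}$ is at most $1+\gamma\bar\ell_j$ for every $j$. By convexity, $\exp(\gamma\sum\langle u,\hat\ell-\bar\ell\rangle)$ is a supermartingale. So, with probability $1-\delta$,
$$\sum\langle u,\hat\ell-\bar\ell\rangle\le\Lambda/\gamma=\sqrt{KT}.$$
Substituting these bounds into (1) gives
$$G\le\sum_{\text{component steps}}\langle q_u,F\rangle-\sum_{\text{target steps}}F(x)+C\sqrt{KT}.$$
The difference of the two sums has compensator $\int_0^T\langle q_u-p,F\rangle\,dt\le T\cdot\mathrm{opt}$. One more application of (F1) completes the proof. ∎

### 4.3 Bounding the gain from below

The next lemma is the main step. It makes no assumption on $p$, and it uses nothing about the rule that updates $w$.

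**Lemma 4.2.** *Let $\Delta=\|p-q_{\hat\alpha}\|_1$ and $\omega=n/T+\sqrt{n/T}$. With probability $1-5\delta$,*
$$G\ge cT\,\frac{\Delta^2}{\omega+\Delta}-C\sqrt{KT}.$$

We first set up notation and state three lemmas, whose proofs are in Section 4.5. Let $a_x=Tp(x)$, $U_x=a_x/\sigma_x$, and $\lambda=\sqrt{K/T}\le1$.

**Lemma 4.3.** *With probability $1-2\delta$,*
$$\sum_xZ_x\le CT\qquad\text{and}\qquad\sum_x\min(\lambda U_x^2,U_x)\le C\lambda T.\tag{2}$$

From now on, fix $Z$ satisfying (2).

**A change of time.** Let $\mathcal B=\{\sum_j\tau_jq_j:\tau_j\ge0\}$, and let $b(t)=\int_0^tq_{w(u)}\,du\in\mathcal B$. We may realize the game using independent unit-rate Poisson processes $P_x,Y_x$, for $x\in[n]$, so that
$$S_x(t)=P_x(b_x(t))-Y_x(tp(x)).\tag{3}$$
This is the standard random time change [EK86, Chapter 6]. Run $P_x$ at speed $q_{w(t)}(x)$ and $Y_x$ at speed $p(x)$. A jump of $Y_x$ is a target step with sample $x$. A jump of $P_x$ is a component step with sample $x$, in which $J=j$ with probability $w_jq_j(x)/q_w(x)$. The speeds are constant between jumps, so by memorylessness this process has the same law as Algorithm 1.

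**A potential.** For integers $s$, define
$$\phi_x(s)=\sum_{i\ge s}(1-f_x(i)),\qquad g_x(s)=f_x(s)-f_x(s-1).$$
The function $\phi_x$ is 2-Lipschitz, and $0\le\phi_x(0)\le2\sigma_x$. The function $g_x$ is unimodal, with values in $[0,1/\sigma_x]$. For a function $h$ on the integers, write
$$\bar h(y,y')=\mathbf E\,h(\mathrm{Poi}(y)-\mathrm{Poi}(y')),$$
where the two Poisson variables are independent.

**Lemma 4.4.** *With probability $1-2\delta$, both of the following are at most $C\sqrt{KT}$:*
$$D_1=\int_0^T\sup_{b\in\mathcal B}\Big|\sum_xp(x)\Big[g_x\big(P_x(b_x)-Y_x(tp(x))\big)-\bar g_x(b_x,tp(x))\Big]\Big|\,dt,$$
$$D_2=\sup_\alpha\Big|\sum_x\Big[\phi_x\big(P_x(Tq_\alpha(x))-Y_x(a_x)\big)-\bar\phi_x(Tq_\alpha(x),a_x)\Big]\Big|.$$

**Lemma 4.5.** *Let $\sigma\ge1$ and $f(s)=\mathrm{sgn}(s)(1-e^{-|s|/\sigma})$. Let $y(t),y'(t)$ be nondecreasing Lipschitz functions that start at zero. Put $\mu=y-y'$ and $v=y+y'$. Then*
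$$\int_0^T\bar f(y(t),y'(t))\,d\mu(t)\ \ge\ c\,\frac{\mu(T)^2}{\sigma+\sqrt{v(T)}+|\mu(T)|}.$$

*Proof of Lemma 4.2.* Consider a step with sample $x$, where $S_x=s$ just before the step. In a component step, $G$ and $\phi_x(S_x)+S_x$ both change by $f_x(s)$. In a target step, $G$ changes by $-f_x(s)$, while $\phi_x(S_x)+S_x$ changes by $-f_x(s-1)$. Therefore
$$G=\sum_x\big[\phi_x(S_x(T))-\phi_x(0)\big]+\Big(\sum_xS_x(T)-\sum_{\text{target steps}}g_x(s)\Big).$$
The process in parentheses has jumps of size at most 2. Since the two kinds of step occur at the same rate, its compensator is $-\int_0^T\sum_xp(x)g_x(S_x(t))\,dt$.

By (F1), (3), and Lemma 4.4, with probability $1-3\delta$ we have $G\ge\bar G-C\sqrt{KT}$, where
$$\bar G=\sum_x\Big[\bar\phi_x(b_x(T),a_x)-\phi_x(0)-\int_0^Tp(x)\,\bar g_x(b_x(t),tp(x))\,dt\Big].$$
Lemma 4.4 is uniform over $b$ and $\alpha$, so it applies to the adaptively chosen path.

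Differentiating the Poisson expectations gives
$$\partial_y\bar\phi_x=\bar f_x-1,\qquad\partial_{y'}\bar\phi_x=1-\bar f_x+\bar g_x.$$
Let $\mu_x(t)=b_x(t)-tp(x)$. Since $\sum_x\mu_x(t)=0$ for all $t$, the chain rule yields
$$\bar G=\sum_x\int_0^T(\bar f_x-1)\,d\mu_x=\sum_x\int_0^T\bar f_x(b_x(t),tp(x))\,d\mu_x(t).$$
Apply Lemma 4.5 to each term, and then the Cauchy–Schwarz inequality. As $\|\mu(T)\|_1=T\Delta$, we get
$$\bar G\ge c\,\frac{(T\Delta)^2}{\sum_x\sigma_x+\sum_x\sqrt{b_x(T)+a_x}+T\Delta}.$$
By (2), $\sum_x\sigma_x\le n+C\sqrt{nT}$. Also, $\sum_x\sqrt{b_x(T)+a_x}\le\sqrt{2nT}$. The lemma follows. ∎

### 4.4 The mixture testing algorithm

**Theorem 4.6.** *There is a constant $c_0>0$ such that, for every $0\le\epsilon_0\le c_0\epsilon$, some algorithm uses*
$$O\Big(B+\frac{n\epsilon_0}{\epsilon^2}+\frac{n\epsilon_0^2}{\epsilon^4}\Big)$$
*samples and satisfies the following with probability $1-\delta$. If $\mathrm{opt}\le\epsilon_0$, it accepts and outputs $\hat\alpha$ with $\|p-q_{\hat\alpha}\|_1<\epsilon$. If $\mathrm{opt}\ge\epsilon$, it rejects.*

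Setting $\epsilon_0=0$ gives the upper bounds of Theorem 3.1. The two additional terms are needed, up to logarithmic factors, already for $k=1$ [CJKL22].

*Proof.* Run Algorithm 1, and stop it if it exceeds $CT$ samples. By Lemmas 4.1 and 4.2, there are constants $c_1,C_1$ such that, with probability $1-9\delta$, the algorithm is not stopped and
$$c_1\frac{\Delta^2}{\omega+\Delta}-C_1\lambda\ \le\ \frac GT\ \le\ \mathrm{opt}+C_1\lambda.$$
Take $T$ to be a large constant times the bound in the theorem. We claim that, for small $c_0$,
$$(\epsilon_0+2C_1\lambda)(\omega+\epsilon)<c_1\epsilon^2.\tag{4}$$
Indeed,
$$\lambda(\omega+\epsilon)=\frac{n\sqrt K}{T^{3/2}}+\frac{\sqrt{nK}}{T}+\epsilon\sqrt{\frac KT},$$
and the three terms of $B$ make these three summands small compared with $\epsilon^2$. The two additional terms do the same for $\epsilon_0\omega$, and $\epsilon_0\epsilon\le c_0\epsilon^2$.

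Accept if and only if $G/T\le\epsilon_0+C_1\lambda$. If $\mathrm{opt}\le\epsilon_0$, the algorithm accepts. The function $\Delta^2/(\omega+\Delta)$ is increasing, so (4) shows that $\Delta<\epsilon$ whenever the algorithm accepts. Since $\Delta\ge\mathrm{opt}$, it rejects when $\mathrm{opt}\ge\epsilon$. Replacing $\delta$ by $\delta/9$ changes $B$ by a constant factor. ∎

### 4.5 Proofs for Section 4.3

*Proof of Lemma 4.3.* The first bound is a Poisson tail bound, since $T\ge\Lambda$.

For the second, if $Z_x>a_x/2$ then $U_x^2\le2a_x$. These elements contribute at most $2\lambda T$. Any other element contributes at most $e_x=\min(\lambda a_x^2,a_x)$. The $Z_x\sim\mathrm{Poi}(a_x)$ are independent, and $\Pr[Z_x\le a_x/2]\le e^{-a_x/8}$. Therefore
$$\mathbf E\exp\Big(\frac{e_x}{16}\mathbf 1[Z_x\le a_x/2]\Big)\le1+e^{-a_x/8}\cdot\frac{\lambda a_x^2}{16}e^{a_x/16}\le e^{\lambda a_x}.$$
By Markov's inequality, these elements contribute at most $16(\lambda T+\Lambda)$ with probability $1-\delta$. Finally, $\Lambda\le\lambda T$. ∎

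For Lemma 4.4 we need a maximal inequality. For a right-continuous step function $R$ on $[0,\infty)$, let $\|R\|$ denote $|R(0)|$ plus the total variation of $R$.

**Lemma 4.7.** *Let $R_i$ be finitely many independent random step functions, each associated with a fixed element $x(i)\in[n]$. Then*
$$\mathbf E\sup_{b\in\mathcal B}\Big|\sum_i\big(R_i(b_{x(i)})-\mathbf ER_i(b_{x(i)})\big)\Big|\le C\sqrt{k\sum_i\mathbf E\|R_i\|^2}.$$

*Proof.* By symmetrization, it suffices to bound $\mathbf E\sup_b|\sum_i\varepsilon_iR_i(b_{x(i)})|$. Condition on the $R_i$. By choosing a jump with probability proportional to its size, and treating $R_i(0)$ as a jump at zero, we can write
$$R_i(y)=\|R_i\|\cdot\mathbf E\big[\zeta_i\mathbf 1[y\ge\theta_i]\big]$$
for a random sign $\zeta_i$ and a random threshold $\theta_i\ge0$.

By Jensen's inequality, it suffices to prove the bound for fixed signs and thresholds. The sets $\{i:b_{x(i)}-\theta_i\ge0\}$ are nonnegativity sets of functions from a vector space of dimension at most $k+1$. Their VC dimension is thus at most $k+1$. By (F3), the conditional expectation is at most $C\sqrt{k\sum_i\|R_i\|^2}$. Average over the $R_i$ using Jensen's inequality. ∎

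*Proof of Lemma 4.4.* **The bound on $D_1$.** Since $0\le g_x\le1/\sigma_x$, an element $x$ contributes at most $U_x$ to $D_1$. By (2), the elements with $U_x>1/\lambda$ contribute at most $C\lambda T=C\sqrt{KT}$ in total. The remaining elements satisfy $\sum U_x^2\le CT$. Let $D_1'$ be $D_1$ with the sum restricted to them.

Fix $t$. As $g_x$ is unimodal and $P_x$ is nondecreasing, the function
$$y\mapsto p(x)\,g_x\big(P_x(y)-Y_x(tp(x))\big)$$
has norm at most $2U_x/T$. Applying Lemma 4.7 and integrating over $t$ gives $\mathbf ED_1'\le C\sqrt{kT}$. Changing the pair $(P_x,Y_x)$ changes $D_1'$ by at most $U_x$. By McDiarmid's inequality, $D_1'\le C\sqrt{kT}+C\sqrt{\Lambda T}$ with probability $1-\delta$.

**The bound on $D_2$.** For each vector $m$ of $k$ nonnegative integers with sum at most $2k$, consider the envelope
$$\bar b=Tp+\frac Tk\sum_jm_jq_j.$$
There are at most $8^k$ envelopes. Each has $\bar b_x\ge a_x$ and $\|\bar b\|_1\le3T$. Every $Tq_\alpha$ lies below one of them, namely the one with $m_j=\lceil k\alpha_j\rceil$.

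Fix an envelope, and define
$$\Phi_x(y)=\phi_x\big(P_x(\min(y,\bar b_x))-Y_x(a_x)\big)-\phi_x(0),$$
$$D(\bar b)=\sup_{b\in\mathcal B}\Big|\sum_x\big(\Phi_x(b_x)-\mathbf E\Phi_x(b_x)\big)\Big|.$$
Then $D_2\le\max_{\bar b}D(\bar b)$. We show that $\mathbf ED(\bar b)\le C\sqrt{kT}$ by splitting $\Phi_x=2Q_x+R_x$, where
$$Q_x(y)=\big(P_x(a_x)-P_x(y)\big)_+.$$

The function $Q_x(y)$ counts the points of $P_x$ in $(y,a_x]$. Partition $(0,a_x]$ into intervals $I$ of length at most one. Then $Q_x$ is the sum of the independent functions that count the points in $I\cap(y,\infty)$. Each has expected squared norm at most $4(|I|+|I|^2)\le8|I|$. The total length of all the intervals is $T$. By Lemma 4.7, the $Q_x$ contribute at most $C\sqrt{kT}$.

For $R_x$, let $s_0=P_x(a_x)-Y_x(a_x)$ and $\chi(s)=\phi_x(s)-2(s_0-s)_+$. Then
$$R_x(y)=\chi\big(P_x(\min(y,\bar b_x))-Y_x(a_x)\big)-\phi_x(0).$$
The function $\chi$ tends to zero at $+\infty$. Its total variation on the integers is
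$$\sum_{s<s_0}(1+f_x(s))+\sum_{s\ge s_0}(1-f_x(s))\le2|s_0|+4\sigma_x.$$
Hence $\|R_x\|\le4|s_0|+10\sigma_x$.

Moreover, $R_x$ is identically zero if $P_x(\bar b_x)=Y_x(a_x)=0$. This event fails with probability at most $\min(1,2\bar b_x)$. Since $\mathbf Es_0^2=2a_x$,
$$\mathbf E\|R_x\|^2\le C\big(a_x+\sigma_x^2\min(1,2\bar b_x)\big)\le C(\bar b_x+Z_x).$$
By (2), these bounds sum to at most $CT$. By Lemma 4.7, the $R_x$ also contribute at most $C\sqrt{kT}$.

Finally, $D(\bar b)$ depends only on Poisson points of total intensity at most $4T$, and adding a point changes it by at most 2. Apply (F2) with $y=\Lambda+3k$, and take a union bound over the envelopes. Since $y\le4K\le4T$, we get $D_2\le C\sqrt{KT}$ with probability $1-\delta$. ∎

*Proof of Lemma 4.5.* Let $\rho=e^{-1/\sigma}$. For every integer $s$,
$$f(s+1)-f(s)=\frac{1-\rho}{1+\rho}\big(\rho^{|s|}+\rho^{|s+1|}\big),\qquad\rho^{|s|}=\frac1\pi\int_0^\pi\frac{(1-\rho^2)\cos s\theta}{1-2\rho\cos\theta+\rho^2}\,d\theta.$$
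Also, $\cos s\theta+\cos(s+1)\theta=\cot(\theta/2)\,[\sin(s+1)\theta-\sin s\theta]$. Since $f(0)=0$, summing the differences gives
$$f(s)=\int_0^\pi\kappa(\theta)\sin(s\theta)\,d\theta,\qquad\kappa(\theta)=\frac{\cot(\theta/2)}{\pi}\cdot\frac{(1-\rho)^2}{(1-\rho)^2+4\rho\sin^2(\theta/2)}\ge0.$$
Using the characteristic function of a difference of Poisson variables,
$$\bar f(y,y')=\int_0^\pi\kappa(\theta)\,e^{-v(1-\cos\theta)}\sin(\mu\sin\theta)\,d\theta.$$
Define
$$H(\mu,v)=\int_0^\pi\frac{\kappa(\theta)}{\sin\theta}\,e^{-v(1-\cos\theta)}\big(1-\cos(\mu\sin\theta)\big)\,d\theta.$$
Then $\partial_\mu H=\bar f$, $\partial_vH\le0$, and $H(0,0)=0$. Since $v(t)$ is nondecreasing,
$$\int_0^T\bar f\,d\mu=H(\mu(T),v(T))-\int_0^T\partial_vH\,dv\ \ge\ H(\mu(T),v(T)).$$

It remains to bound $H(\mu,v)$ from below. Its integrand is nonnegative, so we may restrict to $\theta\le\theta_0=1/(\sigma+\sqrt v+|\mu|)\le1$. In this range:

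* $\kappa(\theta)/\sin\theta\ge c/\theta^2$, because $1-\rho\ge1/(2\sigma)\ge\theta/2$;
* $e^{-v(1-\cos\theta)}\ge e^{-1/2}$;
* $1-\cos(\mu\sin\theta)\ge c\mu^2\theta^2$.

Thus $H(\mu,v)\ge c\mu^2\theta_0$. ∎

## 5 Lower bounds

### 5.1 Adaptive algorithms

Fix a mixture tester, or a mixture learner with $k\ge2$, that uses at most $T$ samples.

Let $(r,r')$ be a random pair of distributions such that $\|r-r'\|_1>2\epsilon$ with probability at least $1-\delta/20$. Let $J\in[k]$ be uniform and independent of the pair. Set $p=r$ and $q_j=r'$ for $j\ne J$. In the *Yes* case set $q_J=r$, and in the *No* case set $q_J=r'$.

An observer receives $J$ and three lists of samples, from $r$, $r'$, and $q_J$. Given the distributions, the lengths of the lists are independent of their entries. We require that, with probability $0.99$, the lengths are at least $T$, $T$, and $\lfloor100T/k\rfloor$, respectively.

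**Lemma 5.1.** *The two laws of the observer's data satisfy $\mathrm{KL}(\mathrm{No}\,\|\,\mathrm{Yes})\ge c\Lambda$.*

*Proof.* The observer runs the algorithm on the lists. Let $E$ be the event that no list runs out and the tester rejects. For a learner, replace rejection by the event $\hat\alpha_J\le1/2$.

In the No case all components are equal, so $J$ is independent of the algorithm's run. The algorithm therefore requests more than $100T/k$ samples from $q_J$ with probability at most $0.01$. A tester rejects with probability at least $2/3-1/60$. A learner has $\hat\alpha_J\le1/2$ with probability at least $1-1/k\ge1/2$. Hence $\Pr_{\rm No}[E]\ge0.48$.

In the Yes case $p$ is a mixture, and $\|p-q_{\hat\alpha}\|_1=(1-\hat\alpha_J)\|r-r'\|_1$. For both kinds of algorithm, this gives $\Pr_{\rm Yes}[E]\le1.05\,\delta\le0.35$. The claim follows from the data processing inequality. ∎

We use the familiar construction in which heavy elements mask perturbed light pairs [Pan08, CDVV14, GHP23, KPS26]. We include the calculation to obtain all parameter ranges without logarithmic losses.

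**The construction.** Take $N$ pairs of domain elements, and set
$$t=10^4T,\qquad m=t/k,\qquad L=\min(N,t),\qquad\beta=6\epsilon,\qquad\pi_0=\frac{L}{10^4N}.$$
Each pair is independently *heavy* with probability $\pi_0$, and is otherwise *light* with a uniform sign $z$. Define three measures $r,r',r^0$ as follows.

* On a heavy pair, all three have masses $(1,1)/(2L)$.
* On a light pair, they have masses $(1+\beta z',1-\beta z')/(2N)$, with $z'=z$, $-z$, and $0$, respectively.

The three measures have the same total mass $W\ge1$, and we normalize them by $W$.

By the Chernoff bound, there are at most $L/2$ heavy pairs, except with probability $(2e/10^4)^{L/2}\le e^{-3.75L}$. In that case $W\le3/2$ and at least $N/2$ pairs are light. Hence
$$\|r-r'\|_1\ge4\epsilon,\qquad\|r-r^0\|_1\ge2\epsilon.$$

Draw $\mathrm{Poi}(sW)$ samples from one of these distributions, where $s\le t$. Let $A^s_*$ be the law of the two counts on a heavy pair. Let $A^s_z$, for $z\in\{-1,0,1\}$, be their law on a light pair with perturbation $z$. For Poisson laws with means $u,u',h$, we have
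$$\sum_i\frac{\mathrm{Poi}_u(i)\,\mathrm{Poi}_{u'}(i)}{\mathrm{Poi}_h(i)}=e^{(u-h)(u'-h)/h}.$$
Multiplying over the two elements of the pair gives
$$\sum\frac{A^s_zA^s_{z'}}{A^s_*}=e^{D_s+zz'\theta_s},\qquad D_s=sL\Big(\frac1L-\frac1N\Big)^2\le1,\qquad\theta_s=\frac{sL\beta^2}{N^2}.\tag{5}$$

*Proof of the lower bounds in Theorem 3.1.* First take $r=(\frac12+2\epsilon,\frac12-2\epsilon)$ and $r'=(\frac12,\frac12)$, with lists of fixed length. Each sample from $q_J$ contributes $O(\epsilon^2)$ to the divergence. Lemma 5.1 gives $T\ge cK/\epsilon^2$. By increasing $T$ by a constant factor, we may assume that $T\ge\Lambda$.

Now use the construction with $N=\lfloor n/2\rfloor$. Since $B=O((n+K)/\epsilon^2)$, we are done if $N\le\Lambda$ or $t\ge N/\beta^2$. So assume that neither holds. Then $L\ge\Lambda$, which gives $e^{-3.75L}\le\delta/20$. Also $\theta_m\le\theta_t\le1$.

Give the observer lists of lengths $\mathrm{Poi}(tW)$, $\mathrm{Poi}(tW)$, and $\mathrm{Poi}(mW)$. They meet the length requirement. The counts are sufficient statistics, and they are independent across pairs.

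Put $M_z=A^t_z\otimes A^t_{-z}$ and $M_*=A^t_*\otimes A^t_*$. On one pair, the Yes and No laws differ by
$$\tfrac12(1-\pi_0)\,(M_1-M_{-1})\otimes(A^m_1-A^m_{-1}).$$
Both laws are at least $\pi_0\,M_*\otimes A_*^m$ pointwise. By (5), their $\chi^2$-divergence is at most
$$\frac1{4\pi_0}\cdot4e^{2D_t}\sinh(2\theta_t)\cdot4e^{D_m}\sinh(\theta_m)\le\frac{C\theta_t\theta_m}{\pi_0}.$$
Summing over the pairs and applying Lemma 5.1,
$$c\Lambda\le\frac{CN\theta_t\theta_m}{\pi_0}\le\frac{Ct^2L\beta^4}{kN^2}.$$
Using $L\le N$ gives $T\ge c\sqrt{nK}/\epsilon^2$. Using $L\le t$ gives $T\ge cn^{2/3}K^{1/3}/\epsilon^{4/3}$. ∎

### 5.2 Non-adaptive testers

The first part of Theorem 3.2 embeds closeness testing with unequal sample sizes, whose lower bound is due to Bhattacharya and Valiant [BV15]. The second part uses moment matching, as in [RRSS09].

*Proof of Theorem 3.2.* Let the tester use at most $T$ samples.

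**Part 1.** Use the construction above with $N=\lfloor(n-1)/2\rfloor$, leaving element $n$ unused. Choose $J$ uniformly, and let every other component be the point mass at $n$. Set $p=r^0$. Set $q_J=r^0$ in the Yes case and $q_J=r$ in the No case.

For every $y\in[0,1]$, we have $y+\|p-(1-y)q_J\|_1\ge\|p-q_J\|_1$. Thus $\mathrm{opt}=\|p-q_J\|_1$. In the No case this is at least $2\epsilon$ with probability $0.97$.

The tester's allocation is independent of $J$. So it draws at most $100T/k$ samples from $q_J$ with probability $0.99$. As in Lemma 5.1, the two cases must therefore have divergence at least $c$, given $\mathrm{Poi}(tW)$ samples from $p$ and $\mathrm{Poi}(mW)$ samples from $q_J$.

On one pair, the two laws differ by
$$(1-\pi_0)\,A_0^t\otimes\big(\tfrac12(A_1^m+A_{-1}^m)-A_0^m\big).$$
Both are at least $\pi_0A_*^t\otimes A_*^m$ pointwise. By (5), their $\chi^2$-divergence is at most $e^2(\cosh\theta_m-1)/\pi_0$. If $\theta_m\le1$, it follows that $N\theta_m^2/\pi_0\ge c$. This inequality is immediate if $\theta_m>1$. In either case,
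$$t^2L\ge ck^2N^2/\beta^4.$$
The bounds $L\le t$ and $L\le N$ give the two claimed terms.

**Part 2.** Let $N=\min(\lfloor k/2\rfloor,n-2)$. We may assume that $N\ge C2^d$, since otherwise Part 1 implies the claim. Use the domain $[N]\cup\{\star,\diamond\}$.

The first $N$ components are the point masses on the elements of $[N]$. Choose $J$ uniformly from the remaining indices, of which there are at least $k/2$. Every other component is the point mass at $\diamond$. For independent $V_1,\dots,V_N\in\{0,\dots,d\}$ and $x\in[N]$, set
$$q_J(\star)=\frac12,\quad q_J(x)=\frac{V_x}{2dN},\qquad p(\star)=\frac14,\quad p(x)=\frac{d-1}{4dN}.$$
Both distributions put their remaining mass on $\diamond$.

Each $V_x$ is a $\mathrm{Bin}(d,1/2)$ variable conditioned on its parity. It has the parity of $d$ in the No case, and the opposite parity in the Yes case. The two laws have the same moments of order less than $d$, since $\sum_v(-1)^v\binom dvv^i=0$ for $i<d$.

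In the Yes case, $V_x\le d-1$ for all $x$. So $p-q_J/2$ is nonnegative and vanishes at $\star$. Hence $p$ is a mixture.

In the No case, with probability $0.99$, a fraction $\varphi\ge2^{-d}$ of the $V_x$ equal $d$. A mixture that gives weight $y$ to $q_J$ is then at distance at least
$$\Big|\frac y2-\frac14\Big|+\varphi\Big(\frac y2-\frac14+\frac1{4d}\Big)_+\ge\frac{\varphi}{4d}\ge\epsilon$$
from $p$.

With probability $0.99$, the tester draws at most $s=\lfloor200T/k\rfloor$ samples from $q_J$. All its other samples have the same law in both cases. So the two laws of $s$ samples from $q_J$ must be at total variation distance at least $0.3$.

A sample from $q_J$ can be generated as follows. Output $\star$ with probability $1/2$. Otherwise select a uniform $x\in[N]$, and output $x$ with probability $V_x/d$ and $\diamond$ with the remaining probability. Condition on the selections. If no $x$ is selected $d$ or more times, the probability of each outcome is a polynomial of degree less than $d$ in each $V_x$. The two laws then coincide.

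Some $x$ is selected at least $d$ times with probability at most $s^d/N^{d-1}$. Hence $s\ge0.3N^{1-1/d}$, and $T=\Omega(kN^{1-1/d})$. ∎
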